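# Positivity and Large Degree Asymptotics of Open Gromov–Witten Invariants of Calabi–Yau Hypersurfaces

Claude

*Autonomous unpublished manuscript*

**Abstract.** In this paper, we determine the sign and the growth of the virtual numbers of real rational curves on Calabi–Yau hypersurfaces. We prove that the open Gromov–Witten invariants of the real quintic, and the disk invariants obtained from them by the multiple covering formula, are positive in every odd degree. The signs of the annulus and Klein bottle invariants are also determined in all degrees. For Calabi–Yau hypersurfaces of every odd dimension at least 3, we prove an exact asymptotic formula. It shows that the real count in degree $d$ is asymptotic to a positive constant times the square root of the complex count, divided by $\sqrt d\,\log d$. Our tools are an energy identity for the Picard–Fuchs operator and a system of differential equations which preserves inequalities between coefficients. The analytic continuation of the inverse mirror map is treated in the appendix.

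## 1 Introduction

Mirror symmetry expresses the genus 0 Gromov–Witten invariants of a Calabi–Yau hypersurface by hypergeometric series. This was predicted for the quintic by Candelas, de la Ossa, Green and Parkes [CDGP], and proved in [G, LLY]. Walcher [W1] found the corresponding formula for holomorphic disks bounded by the real quintic, or equivalently for real rational curves. These invariants were defined by Solomon [S], and the formula was proved in [PSW]. Jinzenji and Shimizu [JS] formulated its extension to all odd dimensions in terms of the virtual structure constants. Popa and Zinger [PZ] proved this extension, as well as Walcher's formulas [W2] for the annulus and the Klein bottle.

Meanwhile, real enumerative geometry has raised the problem of *abundance*: is a signed count of real solutions non-zero, and how large is it compared with the complex count? Itenberg, Kharlamov and Shustin [IKS] proved that the Welschinger and Gromov–Witten invariants of toric del Pezzo surfaces are equivalent on the logarithmic scale. For lines on hypersurfaces of growing degree, the signed count is roughly the square root of the complex count [FK, OT]. For curves of growing degree on a fixed Calabi–Yau hypersurface, the tables in [W1, JS] consist of rapidly increasing positive numbers. To our knowledge, neither their positivity in all degrees nor their asymptotic behavior has been proved, even for the quintic.

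The mirror formulas do not answer this question directly. They involve division by period integrals and substitution of the inverse mirror map, whose coefficients have mixed signs. In the closed sector, the growth $e^{Td}/(d^3\log^2d)$ was predicted from the conifold singularity [CDGP, BCOV]. See [Z] for a mathematical discussion, [CSV] for numerical tests, and [GTX] for the projective plane. Analytic properties of hypergeometric mirror maps were studied in [KR]. To justify a prediction of this kind, one must exclude every other singularity from the closed disk determined by the conifold point.

The aim of this paper is to solve the abundance problem for Calabi–Yau hypersurfaces. Let $k\ge5$ be odd, and let $M\subset CP^{k-1}$ be the Fermat hypersurface of degree $k$ with its standard real structure. We write its dimension as $n=k-2=2p+1$ and its hyperplane class as $H$. For odd $d$, put
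$$N^{\mathbb R}_d=\langle H^p\rangle_{disk,d}.$$
This is the open Gromov–Witten invariant with one interior marked point, normalized as in [JS], so that $N_1^{\mathbb R}=2\cdot k!!$. Up to normalization, it is the virtual number of real rational curves of degree $d$ meeting a conjugate pair of linear spaces of codimension $p$. The complex count for the same problem is
$$N^{\mathbb C}_d=\langle H^p,H^p\rangle_{0,d}.$$
For the quintic, the disk invariants $n_d=30,\ 1530,\ 1088250,\dots$ are defined by the multiple covering formula [OV, W1]:
$$d\,N^{\mathbb R}_d=\sum_{e\mid d}e^2n_e. \tag{1}$$

We prove that $N_d^{\mathbb R}$ and $n_d$ are positive for the quintic in every odd degree. For every $k$, we prove
$$N^{\mathbb R}_d\sim C_k\,\frac{\sqrt{N^{\mathbb C}_d}}{\sqrt d\,\log d},\qquad C_k>0 .$$

The paper is arranged as follows. In Section 2, we recall the mirror formulas and state our theorems. In Section 3, we study the zeros of the Wronskians of the periods. In Section 4, we derive a system of differential equations for the quintic and list its initial data. Sections 5 and 6 contain the proofs of positivity and of the asymptotic formula. In Appendix A, we continue the inverse mirror map up to and around the conifold point.

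## 2 B-model Formulas and Main Results

We use the variables $z=e^x$ and $u=z/k^k$, so that the conifold point is $x=0$. Put $\partial=d/dx$ and $a_i=i/k$. The Picard–Fuchs operator is
$$\mathcal L=\partial^{\,n+1}-e^x\prod_{i=1}^{n+1}(\partial+a_i).$$
A basis $w_0,\dots,w_n$ of its solutions is given by
$$w_j=\frac1{j!}\frac{\partial^j}{\partial s^j}\sum_{m\ge0}c(m+s)e^{(m+s)x}\Big|_{s=0},\qquad
c(s)=\frac{\Gamma(ks+1)}{k^{ks}\,\Gamma(s+1)^k}=\prod_{i=1}^{n+1}\frac{\Gamma(s+a_i)}{\Gamma(a_i)\Gamma(s+1)}.$$
Let $W(\cdots)$ denote the Wronskian with respect to $x$. Put $W_j=W(w_0,\dots,w_j)$ and $W_{-1}=W_{-2}=1$. These are power series in $z$ with constant term 1, and $W_n=(1-z)^{-p-1}$. For $0\le j\le n$ and any function $f$, we set
$$I_j=\frac{W_jW_{j-2}}{W_{j-1}^2},\qquad f_{[j]}=\frac{W(w_0,\dots,w_{j-1},f)}{W_j}.$$
The $I_j$ are the generating functions of the virtual structure constants. By [ZZ], they satisfy
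$$I_j=I_{n+1-j}\quad(1\le j\le n),\qquad (I_0I_1\cdots I_p)^2I_{p+1}=\frac1{1-z}. \tag{2}$$
We also have
$$f_{[0]}=f/I_0,\qquad \partial f_{[j-1]}=I_jf_{[j]},\qquad \partial f_{[n]}=I_0\,\mathcal Lf . \tag{3}$$
In each of these equalities, the two sides are differential operators with the same kernel and the same leading coefficient.

The mirror map is $t=w_1/w_0$, $q=e^t$. We write $D=q\,d/dq=I_1^{-1}\partial$. Next, we introduce
$$\tau=2\sum_{d\ \mathrm{odd}}\frac{(kd)!!}{(d!!)^k}u^{d/2},\qquad \mathcal L\tau=2^{-n}k!!\,u^{1/2}. \tag{4}$$
The invariants enter our arguments only through the following mirror formulas:
$$\sum_{d\ \mathrm{odd}}N_d^{\mathbb R}q^{d/2}=2^p\,\tau_{[p]},\qquad k+\sum_{d\ge1}d\,N_d^{\mathbb C}q^d=k\,\frac{I_{p+1}}{I_1}. \tag{5}$$
The first is the theorem of [PSW] when $k=5$. For general $k$ it is Conjecture 1 of [JS], proved in the published version of [PZ] for the invariants defined by localization. The second is also contained in [PZ].

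For $k=5$, let $\mathcal A_{2m}$ and $\mathcal K_{2m}$ be the annulus and one-point Klein bottle invariants of degree $2m$, defined by the localization sums of [W2, PZ]. It is proved in [PZ] that
$$\sum_{m\ge1}m\,\mathcal A_{2m}q^m=-\frac{I_1}{10I_2}\bigl(D^2\tau_{[0]}\bigr)^2,\qquad
\sum_{m\ge1}\mathcal K_{2m}q^m=-D\log\bigl((1-z)^{1/4}I_1\bigr). \tag{6}$$

We can now state our results.

**Theorem 1.** *Let $k=5$. Then $N_d^{\mathbb R}>0$ and $n_d>0$ for every odd $d\geq 1$. Moreover, $\mathcal A_{2m}<0<\mathcal K_{2m}$ for every $m\ge1$.*

**Theorem 2.** *Let $k\ge5$ be odd. The constants*
$$T=-\frac{\sum_{m\ge0}c'(m)}{\sum_{m\ge0}c(m)},\qquad \gamma=\lim_{x\uparrow0}\frac{I_0I_1\cdots I_p}{\log(-1/x)},\qquad \beta=\lim_{x\uparrow0}\tau_{[p+1]}$$
*are finite and positive. As $d\to\infty$ through odd integers,*
$$N_d^{\mathbb R}\sim\frac{2^{p+1}\beta}{\gamma^2}\,\frac{e^{Td/2}}{d\log^2d},\qquad N_d^{\mathbb C}\sim\frac{k}{\gamma^2}\,\frac{e^{Td}}{d\log^2d}. \tag{7}$$
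*For $k=5$ we also have*
$$\mathcal A_{2m}\sim-\frac{\beta^2}{10\gamma^2}\,\frac{e^{Tm}}{m\log^2m},\qquad \mathcal K_{2m}\sim\frac14e^{Tm}.$$

The second formula in (7) is included for comparison with the real count. For the quintic, it is the growth predicted in [CDGP].

**Corollary 1.** *For every odd $k\ge5$, we have $N_d^{\mathbb R}>0$ for all sufficiently large odd $d$, and*
$$N_d^{\mathbb R}\sim\frac{2^{p+1}\beta}{\gamma\sqrt k}\cdot\frac{\sqrt{N_d^{\mathbb C}}}{\sqrt d\,\log d}.$$

**Remark 1.** Multiple covers involve only degrees at most $d/3$, so they do not affect the asymptotics. For example, (1) gives $n_d\sim N_d^{\mathbb R}/d$. For $k\ge7$, we do not prove positivity in the finitely many degrees left open by Corollary 1.

## 3 Wronskians and the Conifold Point

First, we recall the analytic continuation of the periods. For $0<a<1$,
$$\frac{\Gamma(s+a)}{\Gamma(a)\Gamma(s+1)}=\frac{\sin\pi a}{\pi}\int_0^\infty e^{-sr}(e^r-1)^{-a}\,dr .$$
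Hence $c(s)=\int e^{-sr}d\nu(r)$, where $\nu$ is a probability measure on $(0,\infty)$ with finite moments. Its density is locally bounded below by positive constants. Summing the geometric series, we obtain
$$w_j(x)=\frac1{j!}\int_0^\infty\frac{(x-r)^j}{1-e^{x-r}}\,d\nu(r). \tag{8}$$

Put $\Omega=\mathbb C\setminus[1,\infty)$. By (8), $w_0$ is holomorphic for $z\in\Omega$. It has no zero there, since it is positive for real $z<1$, and $\operatorname{Im}w_0$ has the sign of $\operatorname{Im}z$. For $j\ge1$, the function $w_j$ is holomorphic in the whole strip $|\operatorname{Im}x|<2\pi$ and real on the real axis. Moreover, $w_1<0$ on the real axis. The series $W_j$ and $z^{-1/2}\tau$ continue to $\Omega$ by the differential equations.

Near the conifold point, we use
$$y=-x,\qquad \lambda=\log(1/y),\qquad |\arg y|\le\pi .$$
The local monodromy fixes $w_1,\dots,w_n$, and it has determinant 1 because $W_n$ is single valued. Therefore $w_0=g+v\lambda$, with $v$ holomorphic and $g$ meromorphic at $x=0$. By Stirling's formula,
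$$c(m)\sim c_\infty m^{-p-1},\qquad c(m)\le c_\infty m^{-p-1}\quad(m\geq1),\qquad c_\infty=\sqrt k\,(2\pi)^{-p-1}. \tag{9}$$
Thus $\partial^jw_0$ is bounded as $x\uparrow0$ for $j<p$, and $\partial^pw_0\sim c_\infty\lambda$. It follows that $g$ is holomorphic and
$$w_0=g(x)+\Bigl(\frac{c_\infty}{p!}x^p+O(x^{p+1})\Bigr)\lambda . \tag{10}$$
In particular, $W_j$ is continuous at $x=0$ for $j<p$, and $t(0)=-T<0$.

The key statement of this section is the following. Integration of a differential equation against the conjugate solution is a classical way to locate complex zeros; see the Green transform in [H].

**Proposition 1.**

*(i) $W_j(x)>0$ for real $x<0$ and $0\le j\le n$. If $j<p$, this also holds at $x=0$.*

*(ii) $W_p$ has no zero for $z\in\Omega$.*

*(iii) $W(w_1,\dots,w_p)$ does not vanish at $x=0$.*

*proof)* We use the fact that a linear combination $f$ of $w_0,\dots,w_j$ is a polynomial of degree at most $j$ plus $O(|x|^je^{\operatorname{Re}x})$ as $\operatorname{Re}x\to-\infty$. This expansion can be differentiated.

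(i) Since $W_j\to1$ as $x\to-\infty$, it suffices to exclude zeros. Suppose that $W_j(x_0)=0$. Then some non-zero real combination $f$ of $w_0,\dots,w_j$ satisfies $f^{(i)}(x_0)=0$ for $i\le j$. Put
$$\|\phi\|_\pm^2=\int_{-\infty}^{x_0}\phi^2e^{\pm x}dx.$$
When the contribution from $-\infty$ vanishes, integration by parts gives
$$\|(\partial\pm a)\phi\|_\pm^2=\|\partial\phi\|_\pm^2\pm a\,\phi(x_0)^2e^{\pm x_0}-a(1-a)\|\phi\|_\pm^2 . \tag{11}$$
Let $\psi=\prod_{i\le j+1}(\partial+a_i)f$. We replace the factors $\partial+a_i$ by $\partial$ one at a time, using the upper sign in (11). The boundary terms vanish, so $\|\psi\|_+\le\|f^{(j+1)}\|_+$.

On the other hand, the equation $\mathcal Lf=0$ reads
$$\partial^{\,n-j}f^{(j+1)}=\prod_{i>j+1}(\partial-1+a_i)(e^x\psi).$$
Both $f^{(j+1)}$ and $e^x\psi$ decay exponentially at $-\infty$. With $\partial^{-1}=\int_{-\infty}^x$, we therefore have
$$f^{(j+1)}=\prod_{i>j+1}\bigl(1-(1-a_i)\partial^{-1}\bigr)(e^x\psi).$$
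By the lower sign in (11), none of these factors increases $\|\cdot\|_-$. Hence
$$\|f^{(j+1)}\|_-\le\|e^x\psi\|_-=\|\psi\|_+\le\|f^{(j+1)}\|_+ .$$
These norms are finite. This includes the case $x_0=0$, $j<p$, where $f^{(j+1)}=O(\lambda)$. Since $e^{-x}>e^x$ for $x<0$, we get $f^{(j+1)}=0$. Then $f=0$, which is a contradiction.

(ii) Put $b_i=\frac12-a_i$ for $1\le i\le p+1$, so that $0<b_i<\frac12$. Since the set of the $a_i$ is invariant under $a\mapsto1-a$,
$$(-1)^{p+1}\mathcal L=(-\partial^2)^{p+1}-e^{x/2}\prod_{i=1}^{p+1}(b_i^2-\partial^2)\,e^{x/2}. \tag{12}$$
By (i), we only have to exclude a zero at $x_0=\xi_0+\sqrt{-1}\,\varphi$ with $0<\varphi<2\pi$. At such a zero, some non-zero combination $f$ of $w_0,\dots,w_p$ satisfies $f^{(i)}(x_0)=0$ for $i\le p$.

We restrict $f$ to the ray $x=\xi+\sqrt{-1}\,\varphi$, $\xi\le\xi_0$, and integrate $\bar f\,\mathcal Lf=0$ by parts. The boundary terms vanish at $\xi_0$ by assumption. They vanish at $-\infty$ because $e^{\xi/2}f$ and all $f^{(i)}$ with $i>p$ decay exponentially. Writing $\prod_i(b_i^2+X)=\sum_j\varepsilon_jX^j$, we obtain
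$$\int_{-\infty}^{\xi_0}|f^{(p+1)}|^2d\xi=e^{\sqrt{-1}\varphi}\sum_{j=0}^{p+1}\varepsilon_j\int_{-\infty}^{\xi_0}|\partial^j(e^{\xi/2}f)|^2d\xi .$$
The sum is positive and $e^{\sqrt{-1}\varphi}\ne1$, so this is impossible.

(iii) Write $(\frac14+X)^{p+1}-\prod_i(b_i^2+X)=\sum_{j\le p}\delta_jX^j$. All the $\delta_j$ are positive. Since
$$e^{x/2}(\tfrac14-\partial^2)^{p+1}e^{x/2}=(-\partial)^{p+1}e^x\partial^{p+1},$$
we can rewrite (12) as
$$(-1)^{p+1}\mathcal L=(-\partial)^{p+1}(1-e^x)\partial^{p+1}+e^{x/2}\sum_{j=0}^p\delta_j(-\partial^2)^je^{x/2}.$$
If (iii) fails, some non-zero real combination $f$ of $w_1,\dots,w_p$ satisfies $f^{(i)}(0)=0$ for $i<p$. This function is holomorphic at $0$. We integrate $f\,\mathcal Lf=0$ by parts over $(-\infty,0)$. The only boundary term without a factor $f^{(i)}(0)$, $i<p$, is $f^{(p)}(1-e^x)f^{(p+1)}$, and it also vanishes at $0$. Therefore
$$\int_{-\infty}^0(1-e^x)(f^{(p+1)})^2dx+\sum_{j=0}^p\delta_j\int_{-\infty}^0\bigl(\partial^j(e^{x/2}f)\bigr)^2dx=0 ,$$
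which forces $f=0$. $\Box$

**Corollary 2.** *The constants $\beta$ and $\gamma$ are finite and positive. As $y\to0$ with $|\arg y|\le\pi$,*
$$I_{p+1}\sim\frac1{\gamma^2y\lambda^2},\qquad \tau_{[p+1]}\to\beta,\qquad -T-t\sim yI_1 . \tag{13}$$
*Moreover, $I_1$ tends to a positive constant if $p\ge2$, and $I_1/\lambda$ does so if $p=1$.*

*proof)* By (10) and Proposition 1 (i), $I_j$ has a positive limit for $j<p$. By (10),
$$W_p=(-1)^pc_\infty W(w_1,\dots,w_p)(0)\,\lambda+O(1).$$
Hence $I_0\cdots I_p=W_p/W_{p-1}\sim\gamma\lambda$, where $\gamma>0$ by (i) and (iii). The assertions on $I_1$, $I_{p+1}$ and $t$ follow from this, (2) and $\partial t=I_1$.

By (2), (3) and (4),
$$\tau_{[p+1]}(x)=2^{-n}k!!\int_{-\infty}^xI_p\,dx_p\int_{-\infty}^{x_p}I_{p-1}\,dx_{p-1}\cdots\int_{-\infty}^{x_1}I_0\,u^{1/2}dx_0 .$$
The integrands are positive on the negative real axis and are $O(|\lambda|)$ near $0$. This proves the assertions on $\beta$. $\Box$

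## 4 Differential Equations and Numerical Data for the Quintic

In this section and the next, $k=5$. We denote the coefficient of $q^m$ in a series $F$ by $[F]_m$.

### 4.1 The Differential System

Put
$$Y=\frac{I_2}{I_1}=\frac1{(1-z)I_0^2I_1^3},$$
and define
$$A=D\log I_1,\qquad B=D\log I_0,\qquad \ell=1-\frac1{I_1},\qquad U=\frac z{(1-z)I_1},$$
$$K=\frac U{I_1},\qquad R=U-3A,\qquad V=R+A-2B .$$
Then $D\log Y=V-A$ and $D\log u=1-\ell$.

For $s\in\{\frac12,1\}$, let $E_s=s^{-2}q^s(1+O(q))$ be the series with $D^2E_s=u^sI_0/I_1$. We set
$$\eta_s=1-\frac{DE_s}{sE_s},\qquad \zeta_s=1-\frac{D^2E_s}{s^2E_s},\qquad J_i=120\,I_0\,Y\,D^iE_1\quad(i=0,1,2).$$
Apart from $Y$ and $E_s$, all of these are power series in $q$ without constant term. Applying (3) to $f=\tau$ and to $f=1$, for which $\mathcal L1=-120u$, we obtain
$$D^2\tau_{[0]}=Y\tau_{[2]}=\tfrac{15}8\,YE_{1/2},\qquad D^2(1/I_0)=-120\,YE_1 . \tag{14}$$
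Thus the open sector is governed by $s=\frac12$, and the fundamental period by $s=1$. We shall estimate the two together.

**Proposition 2.** *The following equations hold.*
$$D\ell=A-A\ell,\qquad DB=B^2+J_0, \tag{15}$$
$$DU=U(R+2A)+K,\qquad (D-1)K=(R+A-\ell)K, \tag{16}$$
$$DA=RA+A^2+2B(R-3B)+\tfrac25K-4J_0, \tag{17}$$
$$D(R-A)=R^2+RA+2A^2-8RB+24B^2+16J_0-\tfrac35K, \tag{18}$$
$$DV=V^2+VA+2A^2+6AB+6B^2+6J_0+\tfrac15K, \tag{19}$$
$$DJ_i=(R-B)J_i+J_{i+1}\quad(i=0,1),\qquad (D-1)J_2=(R-A-\ell)J_2, \tag{20}$$
$$(D-1)J_0=(R-B-\eta_1)J_0, \tag{21}$$
$$(D+2s)\eta_s=s(\zeta_s+\eta_s^2),\qquad D\zeta_s=(1-\zeta_s)(A-B+s\ell-s\eta_s). \tag{22}$$

*proof)* The second equation of (15) is the second equation of (14). The first equation of (15), together with (16) and (20)–(22), follows by differentiating the definitions.

Equation (17) is a form of a relation of Yamaguchi and Yau [YY], and we derive it here. Put $X=z/(1-z)$, $c_1=\partial\log I_0$ and $c_2=\partial\log(I_0I_1)$. By (2) and (3),
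$$(1-z)^{-1}\mathcal L=(\partial-X+c_1)(\partial-X+c_2)(\partial-c_2)(\partial-c_1).$$
The coefficient of $\partial^2$ on the left is $-\frac75X$. Comparing it with the right side gives
$$\partial(c_2+3c_1)=X(c_1+c_2+\tfrac25)-c_1^2-c_2^2 .$$
We substitute $c_1=I_1B$, $c_2=I_1(A+B)$ and $X=I_1U$, and obtain
$$D(A+4B)=RA+A^2+2RB-2B^2+\tfrac25K.$$
Together with (15), this is (17). Finally, (18) and (19) follow from (15)–(17), because $R-A=U-4A$ and $V=U-2A-2B$. $\Box$

### 4.2 Numerical Data

Starting from $[K]_1=3125$ and $[J_i]_1=120$, Proposition 2 determines all the coefficients recursively. The first three are as follows.

| | $m=1$ | $m=2$ | $m=3$ |
|---|---:|---:|---:|
| $A$ | 770 | 1092600 | 1949224250 |
| $B$ | 120 | 27600 | 36513000 |
| $\ell$ | 770 | 249850 | 305179250 |
| $R$ | 815 | 1675325 | 3719358500 |
| $U$ | 3125 | 4953125 | 9567031250 |
| $V$ | 1345 | 2712725 | 5595556750 |
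| $K$ | 3125 | 2546875 | 4972343750 |
| $J_0$ | 120 | 40800 | 102915000 |
| $\eta_1$ | 355 | 48075 | 56287000 |
| $\zeta_1$ | 1065 | 66275 | 247301750 |
| $\eta_{1/2}$ | 230 | 35946 | 36202310 |
| $\zeta_{1/2}$ | 920 | 162776 | 273083320 |

As a check, these data and formula (24) below give
$$n_1=30,\qquad n_3=1530,\qquad n_5=1088250,\qquad n_7=975996780,$$
in agreement with [W1]. For the quintic, the constants of Theorem 2 are $T=7.58995\ldots$ (see [CSV]) and $\gamma=\sqrt5\,T/(4\pi^2)$.

## 5 Proof of Positivity in the $k=5$ Case

Put $\rho=24/625$. Theorem 1 will follow from the next set of inequalities.

**Proposition 3.** *For every $m\ge1$, $s\in\{\frac12,1\}$ and $i\in\{0,1,2\}$,*
$$\begin{gathered}
0<[A]_m<[R]_m,\qquad 0\le[B]_m\le\tfrac16[A]_m,\qquad |[\ell]_m|\le[A]_m,\\
0\le[K]_m\le[U]_m,\qquad [J_0]_m\ge0,\qquad |[J_i]_m|\le\rho[K]_m,\\
|[\eta_s]_m|\le\tfrac3{10}[V]_m,\qquad |[\zeta_s]_m|\le\tfrac54[V]_m .
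\end{gathered}\tag{23}$$

*proof)* We use induction on $m$. For $m\le3$, the inequalities are read from Section 4.2. The only exceptions are the bounds on $J_1,J_2$ for $m=2,3$. These follow from Step 1 below, which is valid for all $m\ge2$.

Assume (23) in degrees less than $m$. We write $F\ll G$ if $[F]_j\le[G]_j$ for all $j<m$, and we write $|F|$ for the series of absolute values. Our series have no constant terms. Therefore the coefficient of $q^m$ in a product of two of them involves only degrees less than $m$. Note that the first line of (23) implies $A\ll\frac35V$.

*Step 1: the series $K$ and $J_i$.* Put $P=R+A-\ell$. By the induction hypothesis,
$$0\ll R-B\ll P\ll R+2A,\qquad |R-A-\ell|\ll P .$$
By (16),
$$0\le(m-1)[K]_m=[PK]_m\le[U(R+2A)]_m=m[U]_m-[K]_m .$$
Hence $0\le[K]_m\le[U]_m$. By (20),
$$(m-1)|[J_2]_m|\le\rho[PK]_m=\rho(m-1)[K]_m,$$
$$m|[J_i]_m|\le\rho(m-1)[K]_m+|[J_{i+1}]_m|\qquad(i=0,1).$$
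This gives $|[J_i]_m|\le\rho[K]_m$ successively for $i=2,1,0$. Finally,
$$R-B-\eta_1=V-A+B-\eta_1\gg\tfrac1{10}V,$$
so (21) gives $[J_0]_m\ge0$.

*Step 2: the series $A$, $B$ and $\ell$.* Since $\frac25\ge10\rho$, equation (17) and Step 1 give
$$m[A]_m\ge2[A^2]_m+6\rho[K]_m>0 .$$
By (15), it follows that
$$0\le m[B]_m\le\tfrac1{36}[A^2]_m+\rho[K]_m\le\tfrac m6[A]_m,$$
$$m|[\ell]_m|\le[A]_m+[A^2]_m\le(1+\tfrac m2)[A]_m\le m[A]_m .$$

*Step 3: the series $R-A$.* From now on, $m\ge4$. By Step 1,
$$[K]_m\le\tfrac13[(R+3A)(R+2A)]_m.$$
Inserting this into (18), we find
$$m[R-A]_m\ge\Bigl[R^2+RA+2A^2-\tfrac43RA-\tfrac15(R+3A)(R+2A)\Bigr]_m=\Bigl[\tfrac45(R-A)^2+\tfrac4{15}RA\Bigr]_m>0 .$$
In particular, $[A]_m\le\frac35[V]_m$.

*Step 4: the series $\eta_s$ and $\zeta_s$.* By (19), $m[V]_m\ge[V^2+VA+2A^2]_m$. With $S=V-\frac53A\gg0$, we have the identity
$$\tfrac7{10}(V^2+VA+2A^2)-V\bigl(2A+\tfrac3{10}V\bigr)=\tfrac{31}{90}A^2+\tfrac1{30}AS+\tfrac25S^2 .$$
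Therefore
$$\bigl[V(2A+\tfrac3{10}V)\bigr]_m\le\tfrac7{10}m[V]_m.$$
In all degrees up to $m$, the coefficients of $A-B+s\ell$ are bounded in absolute value by those of $2A$.

Put $\alpha_1=|[\eta_s]_m|/[V]_m$ and $\alpha_2=|[\zeta_s]_m|/[V]_m$. Since $s\le1$, equations (22) give
$$(m+2)\alpha_1\le\alpha_2+\tfrac9{100}m,\qquad m\alpha_2\le\tfrac65+\alpha_1+\tfrac78m .$$
For $m\ge4$, these imply
$$\alpha_1\le\tfrac16\alpha_2+\tfrac9{100},\qquad \alpha_2\le\tfrac{47}{40}+\tfrac14\alpha_1.$$
Hence $\alpha_1\le\frac{343}{1150}<\frac3{10}$ and $\alpha_2<\frac54$. This closes the induction. $\Box$

*Proof of Theorem 1.* We now use $\gg$ for inequalities in all degrees. By (5) and (14),
$$G:=\sum_{m\ge0}(2m+1)N^{\mathbb R}_{2m+1}q^m=\tfrac{15}2q^{-1/2}YE_{1/2}.$$
Consequently,
$$[G]_0=30,\qquad D\log G=V-A-\tfrac12\eta_{1/2}\gg\tfrac14V . \tag{24}$$
All the coefficients of $G$ are therefore positive, so $N^{\mathbb R}_d>0$.

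Next, we remove the multiple covers. From $DV\gg V^2$ and $[V]_1=1345$, induction gives $[V]_j\ge2\cdot672^j>6j$. Let $d=2m+1\ge3$. If $i\le(m-1)/3$, then $[V]_{m-i}>4m$. Thus (24) gives
$$m[G]_m\ge\tfrac14\sum_{i<m}[V]_{m-i}[G]_i>m\sum_{i\le(m-1)/3}[G]_i .$$
Every proper divisor of $d$ has the form $2i+1$ with $i\le(m-1)/3$. Möbius inversion of (1) now yields
$$d^2n_d\ge[G]_m-\sum_{i\le(m-1)/3}[G]_i>0 .$$
Also $n_1=30$.

By (14), the first series in (6) is a negative multiple of $YE_{1/2}^2$. We have
$$D\log\bigl(q^{-1}YE_{1/2}^2\bigr)=V-A-\eta_{1/2}\gg\tfrac1{10}V,$$
so $\mathcal A_{2m}<0$. The second series in (6) equals $\frac14U-A=\frac14(R-A)$, so $\mathcal K_{2m}>0$. $\Box$

## 6 Proof of the Asymptotic Formula

We return to an arbitrary odd $k\ge5$. Put $q_c=e^{-T}$ and $Q=q/q_c$. A *$\Delta$-domain* is a set
$$\{|Q|<1+\epsilon,\ Q\ne1,\ |\arg(Q-1)|>\theta\},\qquad \epsilon>0,\quad 0<\theta<\pi/2 .$$
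We use the following case of the transfer theorem of Flajolet and Odlyzko [FO]. Suppose that $F$ is holomorphic in a $\Delta$-domain, and that
$$F\sim \frac C{1-Q}\Bigl(\log\frac1{1-Q}\Bigr)^{-b},\qquad C\ne0,$$
as $Q\to1$ in that domain. Then $[F]_m\sim Cq_c^{-m}(\log m)^{-b}$.

The next statement is proved in Appendix A.

**Proposition 4.** *The inverse mirror map $z(q)$ extends holomorphically to a $\Delta$-domain. It takes values in $\Omega$, and it tends to $1$ as $q\to q_c$ in this domain.*

*Proof of Theorem 2.* The constants $T,\beta,\gamma$ were treated in Section 3. The functions
$$q^{-1/2}\tau_{[p]}=q^{-1/2}\,\frac{W(w_0,\dots,w_{p-1},\tau)}{W_p},\qquad I_{p+1}=\frac{W_{p+1}W_{p-1}}{W_p^2}$$
are holomorphic on $\Omega$. This follows from Proposition 1 (ii) and from the fact that $t-x$ is holomorphic on $\Omega$ by (8). Also, $I_1=\partial t$ does not vanish on the image of the inverse mirror map. Hence $q^{-1/2}D\tau_{[p]}$ and $I_{p+1}/I_1$ are holomorphic functions of $q$ in a $\Delta$-domain.

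By Corollary 2, as $Q\to1$ in this domain,
$$1-Q\sim yI_1,\qquad \lambda\sim\log\frac1{1-Q}.$$
Therefore (3) and (13) give
$$\frac{I_{p+1}}{I_1}\sim\frac1{\gamma^2(1-Q)\log^2(1-Q)},\qquad
D\tau_{[p]}=\frac{I_{p+1}}{I_1}\,\tau_{[p+1]}\sim\frac\beta{\gamma^2(1-Q)\log^2(1-Q)} .$$
By (5), the coefficient of $q^{(d-1)/2}$ in $q^{-1/2}D\tau_{[p]}$ is $2^{-p-1}dN_d^{\mathbb R}$. The coefficient of $q^d$ in $I_{p+1}/I_1$ is $dN_d^{\mathbb C}/k$. The transfer theorem now gives (7).

Finally, let $k=5$. Both series in (6) are holomorphic in the same $\Delta$-domain, because $I_0$, $I_1$ and $1-z$ do not vanish there. The first series is
$$-\tfrac1{10}Y\tau_{[2]}^2\sim-\tfrac1{10}\beta^2Y.$$
The second is $\frac14U-A$, where
$$U\sim\frac1{yI_1}\sim\frac1{1-Q},\qquad A=\frac{\partial I_1}{I_1^2}=O\Bigl(\frac1{|y\lambda^2|}\Bigr)=o(U)$$
by (10). The remaining two formulas follow from the transfer theorem. $\Box$

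## A Analytic Continuation of the Inverse Mirror Map

In this appendix, we prove Proposition 4. Write $q=ze^{h(z)}$, where
$$h(z)=t-x=-\frac1{w_0}\int_0^\infty\frac{r\,d\nu(r)}{1-ze^{-r}} .$$
This function is holomorphic on $\Omega$, and $h(0)=-k\log k$. It is continuous at $z=1$, with $h(1)=-T$. The only zero of $q(z)$ in $\Omega$ is the simple zero at the origin. By Proposition 1 (i), $q$ maps $(0,1)$ increasingly onto $(0,q_c)$.

### A.1 A Neighborhood of the Conifold Point

Regard $\Psi=\log(-T-t)$ as a function of $\omega=\log y$. By Corollary 2, as $\operatorname{Re}\omega\to-\infty$ with $|\operatorname{Im}\omega|\le\pi$,
$$\Psi'\to1,\qquad \operatorname{Im}(\Psi-\omega)\to0,\qquad \operatorname{Re}\Psi\to-\infty.$$
Thus $\operatorname{Re}\Psi'>0$ on a sufficiently distant half-strip. Since this set is convex, $\Psi$ is injective there. Its image contains a half-strip $\{\operatorname{Re}\Psi<-C,\ |\operatorname{Im}\Psi|<3\pi/4\}$.

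This gives the required inverse in a sector at $q_c$ of opening greater than $\pi$. It agrees with the real inverse on the left of $q_c$.

By compactness, it remains to extend $z(q)$, with values in $\Omega$, to a neighborhood of $\{|q|\le q_c\}\setminus\{q_c\}$.

### A.2 The Case $k\ge7$

Symmetrizing a double integral, we find
$$|w_0|^2\operatorname{Im}h=\frac{\operatorname{Im}z}2\iint\frac{(r'-r)(e^{-r}-e^{-r'})}{|1-ze^{-r}|^2\,|1-ze^{-r'}|^2}\,d\nu(r)\,d\nu(r').$$
This is the usual argument for quotients of Stieltjes transforms; compare [RSS]. It shows that $h$ maps the upper half-plane into itself. Since $h$ is real on $(-\infty,1)$, the Nevanlinna representation gives
$$h(z)=h(0)+\int_{[0,1]}\frac{z\,d\mu(\sigma)}{1-\sigma z}$$
with a positive measure $\mu$. In particular, $T\le k\log k$, and
$$h(z)-h(1)=(z-1)\int\frac{d\mu(\sigma)}{(1-\sigma z)(1-\sigma)},\qquad h'(1)=\int\frac{d\mu(\sigma)}{(1-\sigma)^2}.$$
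We have $h=\sum c'(m)z^m/\sum c(m)z^m$ and $c'(m)<0$. Therefore (9) gives
$$h'(1)=\frac{\sum m\,c'(m)+T\sum m\,c(m)}{\sum c(m)}\le\frac{\pi^2}6\cdot\frac{k^{3/2}\log k}{(2\pi)^{(k-1)/2}}<\frac14 .$$
Indeed, the middle bound decreases for $k\ge7$, and it is less than $0.24$ at $k=7$.

Now $|1-\sigma z|\ge1-\sigma$ if $\operatorname{Re}z\le1$, and $|1-\sigma z|\ge(1-\sigma)/\sqrt2$ if $|\arg(z-1)|\ge\pi/4$. In these two cases, respectively,
$$|h(z)-h(1)|\le\tfrac14|z-1|,\qquad |h(z)-h(1)|\le\tfrac{\sqrt2}4|z-1| .$$

Consider the boundary of $\Omega'=\{|z|<3,\ |\arg(z-1)|>\pi/4\}$.

* On its two segments, put $v=\operatorname{Re}z-1\in(0,2)$. Then $|h(z)-h(1)|\le v/2<\log(1+v)\le\log|z|$.
* On its circular arc, we have $|z-1|\le4$, and $|z-1|\le\sqrt8$ when $\operatorname{Re}z\ge1$. Hence $|h(z)-h(1)|\le1<\log3$.

Thus $|q(z)|>q_c$ on $\partial\Omega'\setminus\{1\}$. By the argument principle, every value in a neighborhood of $\{|q|\le q_c\}\setminus\{q_c\}$ is taken in $\Omega'$ as often as the value $0$, that is, exactly once. This proves Proposition 4 for $k\ge7$.

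### A.3 The Case $k=5$

Here $h'(1)=\infty$, and we use Proposition 3 instead. By Proposition 1 (ii), $q(z)$ is locally biholomorphic on $\Omega$. Let $r_0\le q_c$ be the largest radius such that $z(q)$ extends to $|q|<r_0$ with values in $\Omega$. This extension is injective and has real coefficients. It therefore maps the upper half-disk into the upper half-plane. We use the branches $0<\operatorname{Im}x<\pi$ and $0<\operatorname{Im}t<\pi$ there.

From the Frobenius expansion and $D^2(w_2/w_0)=Y$, we have
$$\frac{w_2}{w_0}=\frac{t^2}2+\kappa+F(q),\qquad F=\sum_{m\ge1}\frac{[Y]_m}{m^2}q^m,$$
with a real constant $\kappa$. The series $F$ converges for $|q|<r_0$. Its coefficients are positive, since $D\log Y=V-A$ has positive coefficients. It is bounded on this disk, because $w_2/w_0$ and $t$ are finite at the conifold point.

For real $x<0$, put
$$\Phi=t^2D(w_2/w_1)=\frac{t^2}2-\kappa-F+t\,DF .$$
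Then $D\Phi=tY<0$. Moreover, $\Phi\to0$ as $x\uparrow0$, since $w_2/w_1$ is holomorphic at $0$ while $I_1\to\infty$. Hence $\Phi>0$.

Let $t=-\theta+\sqrt{-1}\,\varphi$ correspond to a point of the upper half-disk. By positivity of the coefficients,
$$\operatorname{Re}F(q)\le F(|q|),\qquad \operatorname{Im}F(q)\le\varphi\,(DF)(|q|).$$
Therefore
$$\operatorname{Im}\frac{w_2}{w_1}=\frac\varphi2-\frac{\varphi(\kappa+\operatorname{Re}F)+\theta\operatorname{Im}F}{|t|^2}\ge\frac\varphi{|t|^2}\Bigl(\frac{\varphi^2}2+\Phi|_{t=-\theta}\Bigr)\ge\frac{\varphi^3}{2|t|^2}. \tag{25}$$

We claim that, as $q$ approaches the circle $|q|=r_0$, the point $z(q)$ cannot approach $(1,\infty)$ or $\infty$. By symmetry, it suffices to consider a sequence in the upper half-disk. Along a subsequence, $t$ has a finite non-zero limit, and $w_2/w_1$ is bounded.

Suppose first that $x\to x_0>0$. Then $w_2/w_1$ has a real limit. On the other hand, Stieltjes inversion in (8) gives $\operatorname{Im}w_0(x_0+\sqrt{-1}\,0)>0$. Hence the limit of $t=w_1/w_0$ is not real, which contradicts (25).

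Suppose next that $z\to\infty$. Every non-zero solution of $\mathcal L$ is asymptotic to $Ce^{-ax}$, with $C\neq0$ and $a\in\{\frac15,\dots,\frac45\}$, uniformly for $0\le\operatorname{Im}x\le\pi$. For $w_1$ and $w_2$, the constant $C$ is real. Since their ratio is bounded, it has a real limit.

Because $t$ has a finite non-zero limit, $w_0$ and $w_1$ have the same exponent $a$. But $w_0$ is real on $\operatorname{Im}x=\pi$, so its constant lies in $e^{\sqrt{-1}\pi a}\,\mathbb R$. The limit of $t$ is again not real, which contradicts (25). The claim follows.

Thus, at a point $q_0$ of the circle, every cluster value of $z(q)$ lies in $\Omega\cup\{1\}$. The value $1$ can occur only if $q_0=q_c$. At a cluster value in $\Omega$, the local inverse of $q(z)$ extends $z(q)$ across $q_0$. By maximality, $r_0=q_c$, and the extension exists across every point of the circle except $q_c$. This proves Proposition 4. $\Box$
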